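\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Condition}{Condition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Cx}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\Smin}{\mathcal S_{\min}}
\newcommand{\Ent}{\operatorname{Ent}}
\renewcommand{\Re}{\operatorname{Re}}
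\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stationarity for graphon oscillator systems]{Stationarity for graphon oscillator systems without convexity or reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study noisy Kuramoto oscillators with random natural frequencies on an arbitrary undirected graphon. This system is neither contracting nor reversible, and it can have many stationary states. We show that it nevertheless has a Lyapunov functional, for an open class of symmetric frequency laws which does not depend on the graphon and contains Cauchy laws of any prescribed width. Every solution of the graphon particle system converges to a single stationary state. On dense or sparse graphs converging in the cut norm, the stationary distributions of the finite system and of its Euler scheme concentrate, exponentially in the number of particles, on the local minimizers of an explicit free energy. This gives the exact synchronization threshold on every graphon, and uniform-in-time laws of large numbers up to the threshold and, modulo rotations, in a spectral window above it.
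\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long time behavior of the noisy Kuramoto model with random frequencies on a large network. The network is described by a symmetric kernel $G$ on $I\times I$, where $I=[0,1]$. The particle with label $u$ has a phase $\bar X_u\in\T=\R/2\pi\mathbb Z$ and a frequency $\omega_u$ drawn from a law $g$, and
\begin{align}
\bar X_u(t)&=\bar X_u(0)+\int_0^t\Big(\omega_u+K\int_I\int_\T \sin(x-\bar X_u(s))\,G(u,v)\,\bar\mu_{v,s}(dx)\,dv\Big)ds\notag\\
&\qquad+\sqrt{2D}\,B_u(t),\qquad u\in I,\ t\ge0. \label{eq:limit}
\end{align}
Here $\bar\mu_{v,s}$ is the law of $\bar X_v(s)$, the constants $K$ and $D$ are positive, and the $B_u$ are independent Brownian motions. The corresponding system of $n$ particles, with frozen frequencies $\omega_j^n$ and weights $\xi^n_{jl}$, is
\begin{equation}\label{eq:finite}
X_j^n(t)=X_j^n(0)+\int_0^t\Big(\omega_j^n+\frac Kn\sum_{l=1}^n\xi_{jl}^n\sin\big(X_l^n(s)-X_j^n(s)\big)\Big)ds+\sqrt{2D}\,B_j(t).
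\end{equation}

Over bounded time intervals, systems like \eqref{eq:finite} are known to converge to their graphon limits; see \cite{BCW,Lucon,OR}. Results over unbounded intervals have mostly relied on one of two structures. The first is contraction. Bayraktar and Wu \cite{BW} proved exponential ergodicity, uniform-in-time convergence and a uniform Euler approximation for graphon particle systems whose confinement dominates the interaction. Kuehn and W\"ohrer \cite{KW} proved global stability of the incoherent state at small coupling, allowing distributed frequencies. In both works there is one stationary state. The second structure is reversibility. For identical frequencies, \eqref{eq:limit} is a gradient flow \cite{BPZ}. Its global dynamics on the complete graph is described in \cite{GPP}, and Coppini \cite{Coppini} follows the finite system for almost exponentially long times on graphs converging to a constant graphon.

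Random frequencies destroy reversibility, because each particle carries a current around the circle. The disordered model goes back to Sakaguchi \cite{Sak} and Dai Pra and den Hollander \cite{DPdH}. On the complete graph, Giacomin, Lu\c con and Poquet \cite{GLP} describe the dynamics near the synchronized states when the disorder is weak. On graphons, the instability of incoherence and the bifurcation from it are studied in \cite{CM,GJKM}. Without noise and for Cauchy frequencies, the ansatz of Ott and Antonsen \cite{OA} closes the equation for the first moment, which leads to global results on the complete graph \cite{DF}. Brownian noise breaks this closure \cite{TGKP}. On a general graphon there is a further difficulty. Twisted and clustered states may coexist with the synchronized one, and there is no list of stationary states to start from.

We therefore ask the following two questions, the second of which was posed in \cite{BW} and answered there under convexity.
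\begin{enumerate}[1.]
\item Does \eqref{eq:limit} always settle down, or can the microscopic currents sustain collective oscillations on some undirected network?
\item Which states of \eqref{eq:limit} are seen by \eqref{eq:finite}, and by its Euler scheme, when time is sent to infinity before $n$?
\end{enumerate}
We treat them for all symmetric $g$ in a neighborhood of the mixtures of centered Cauchy laws (Condition \ref{cond:g}). The neighborhood depends on $K$ and $D$ but not on $G$. It includes weak symmetric disorder of any shape, and the mixtures themselves are allowed at every $K$ and $D$.

The first main result is that the first question has the same answer on all networks. An exponential moving average of an explicit energy decreases along the dynamics, and every solution converges to a single stationary state (Theorem \ref{thm:limit}). The kernel may take both signs and needs no regularity. The source of this is a Clausius inequality (Theorem \ref{thm:clausius}): no cyclic forcing can extract work from a population of these oscillators. For Cauchy frequencies we prove it by showing that the moments of the phase are the holomorphic moments of a \emph{reversible} diffusion in the unit disk. We then put it in a coercive form that survives perturbation of $g$. The conclusion is specific to the sine interaction, since a second harmonic produces rotating waves on some symmetric kernel (Proposition \ref{prop:ratchet}).

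The second main result is that the stationary distribution of \eqref{eq:finite} concentrates on the \emph{local minimizers} of the free energy, with exponentially small error (Theorem \ref{thm:finite}). Only convergence in the cut norm is assumed, so sparse graphs with diverging average degree are included. This locates the synchronization threshold of the stationary distribution on every graphon (Corollary \ref{cor:threshold}). It also leads to uniform-in-time convergence (Theorem \ref{thm:uniform}), and the same statements hold for the Euler scheme (Theorem \ref{thm:euler}).

Two limitations should be stated. We do not cover all symmetric unimodal laws; a wide Gaussian, for example, is outside our class. Also, when there are several local minimizers, we do not determine which of them are selected.

Several ingredients come from earlier work. Averaging over Cauchy frequencies by analytic continuation is the device of \cite{OA,TGKP}. The weighted Fourier estimate in Lemma \ref{lem:linear} is a version of Dietert's energy method \cite{Dietert}. A gradient structure on the disk for identical noiseless oscillators appears in \cite{CEM}. The principle that an inequality $\oint h\cdot dm\ge0$ forces convergence under symmetric feedback is due to Angeli \cite{Angeli}. Convergence to a single state uses the method of Simon \cite{Simon}; see \cite{CJS} for reversible McKean--Vlasov equations. The comparison of entrance and exit rates follows Freidlin and Wentzell \cite{FW}.

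\subsection{Organization}
Section \ref{sec:model} contains the assumptions, and Section \ref{sec:clausius} the Clausius inequality. Sections \ref{sec:limit} and \ref{sec:finite} treat the long time behavior of \eqref{eq:limit} and \eqref{eq:finite}. Uniform-in-time convergence is stated in Section \ref{sec:uniform}, and the Euler scheme in Section \ref{sec:euler}. The proofs are in Section \ref{sec:proofs}, except for a \L ojasiewicz inequality, which is proved in the appendix.

\subsection{Notation}
We identify $\Cx$ with $\R^2$ and write $a\cdot b=\Re(\bar ab)$. For complex functions on $I$, $\|\cdot\|_p$ is the $L^p$ norm and $\langle a,b\rangle=\int_Ia\cdot b\,du$. A kernel and its integral operator have the same name. The cut norm $\|G\|_\square=\sup_{A,B}|\int_{A\times B}G|$ is equivalent to the operator norm from $L^\infty$ to $L^1$ \cite[Lemma 8.11]{Lovasz}. Relative entropy is denoted by $\Ent(\cdot|\cdot)$ and the Wasserstein distance on $\T$ by $W_1$. Positive constants $c,C$ may differ between occurrences.

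Let $\cP$ be the set of probability measures on $I\times\R\times\T$ whose first marginal is Lebesgue measure, with the bounded Lipschitz metric $d$. For $\mu\in\cP$, let $m(\mu)(u)$ be the conditional mean of $e^{\ii\theta}$ given $u$, and let $\mu^{u,\omega}$ be the conditional law of $\theta$ given $(u,\omega)$. Spaces of continuous paths carry the topology of locally uniform convergence.

\section{Model and assumptions}\label{sec:model}

Let $G_n$ be the step kernel of the real matrix $(\xi^n_{jl})$ on the cells $I_j=(\frac{j-1}n,\frac jn]$. The empirical measure of \eqref{eq:finite} is
\[
\nu^n_t=\sum_{j=1}^n\mathbf 1_{I_j}(u)\,du\otimes\delta_{\omega_j^n}\otimes\delta_{X_j^n(t)}\in\cP .
\]

\noindent\textbf{Standing Assumptions:}
\begin{itemize}
\item $G\colon I\times I\to[-1,1]$ is symmetric and measurable, and $\|G_n-G\|_\square\to0$.
\item $g$ is symmetric about $0$, and $\frac1n\sum_j\delta_{(j/n,\omega_j^n)}\to du\otimes g$ weakly.
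\end{itemize}

\begin{Remark}
Weights and frequencies are deterministic, so all results are quenched. The assumptions hold almost surely for i.i.d.\ frequencies and for independent weights $\xi^n_{jl}=\xi^n_{lj}=p_n^{-1}\mathrm{Bernoulli}(p_nw^n_{jl})$, provided $np_n\to\infty$ and the step graphons of $w^n$ converge to $G$ in the cut norm. This follows from Bernstein's inequality and a union bound over the $4^n$ pairs of vertex sets.
\end{Remark}

Let $\mathsf C_\gamma$ be the Cauchy law with density $\gamma/(\pi(\gamma^2+\omega^2))$, and let $\mathsf C_0=\delta_0$. Fix arbitrary $0<\gamma_-\le\gamma_+<\infty$.

\begin{Condition}\label{cond:g}
There is a probability measure $\alpha$ on $\{0\}\cup[\gamma_-,\gamma_+]$ such that $g_\alpha=\int\mathsf C_\gamma\,\alpha(d\gamma)$ satisfies $\int|\omega|\,|g-g_\alpha|(d\omega)<\infty$ and
\[
\Big|\int\phi\,d(g-g_\alpha)\Big|\le\varepsilon_0\quad\text{for all }\phi\in C^1(\R)\text{ with }|\phi(\omega)|,|\phi'(\omega)|\le1+|\omega| .
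\]
\end{Condition}

The number $\varepsilon_0=\varepsilon_0(K,D,\gamma_\pm)>0$ is fixed in Theorem \ref{thm:clausius}. Condition \ref{cond:g} is assumed from Section \ref{sec:limit} on.

\begin{Example}
Each $g_\alpha$ satisfies Condition \ref{cond:g} for all $K$ and $D$. Given $K$ and $D$, the condition also holds for every symmetric law of small enough variance, for a Cauchy law convolved with a narrow Gaussian, and for $(1-s)g_\alpha+sg_1$ when $g_1$ is symmetric with a first moment and $s$ is small.
\end{Example}

If an oscillator has frequency $\omega$ and feels the force $\Im(h(t)e^{-\ii\theta})$, then by It\^o's formula its moments $c_k=\E e^{\ii kX}$ obey
\begin{equation}\label{eq:mom}
k^{-1}\dot c_k=(\ii\omega-Dk)c_k+\tfrac12(hc_{k-1}-\bar hc_{k+1}),\quad k\ge1,\qquad c_0=1 .
\end{equation}
A \emph{solution} is a continuous path $(\mu_t)$ in $\cP$, with $(u,\omega)$-marginal $du\otimes g$, such that for almost every $(u,\omega)$ the moments of $\mu_t^{u,\omega}$ solve \eqref{eq:mom} with the \emph{field} $h_t(u)$, where $h_t=KGm(\mu_t)$. This is the equation for the law of $(u,\omega_u,\bar X_u(t))$ in \eqref{eq:limit}. Initial phases may depend on the frequencies. A solution defined for all $t\in\R$ is called \emph{entire}, and $\cA$ denotes the set of entire solutions.

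\begin{Proposition}\label{prop:wp}
Each $\mu_0\in\cP$ with $(u,\omega)$-marginal $du\otimes g$ is the initial value of exactly one solution on $[0,\infty)$.
\end{Proposition}

\begin{proof}
Existence follows from the usual Picard iteration for \eqref{eq:limit}; compare \cite{BCW,Lucon}. For two solutions, let $\Delta(t)$ be the essential supremum over $(u,\omega,k)$ of the difference of the moments. Since $ke^{-Dk^2t}\le Ct^{-1/2}$, Duhamel's formula gives $\Delta(t)\le C\int_0^t(t-s)^{-1/2}\Delta(s)\,ds$. Hence $\Delta=0$.
\end{proof}

\section{A Clausius inequality}\label{sec:clausius}

There is no network in this section. Put $R=K+1$ and let $h\colon\R\to\Cx$ be measurable with $|h|\le R$. Let $c[h](t;\omega)$ be the solution of \eqref{eq:mom} started in the infinite past, which is constructed in Lemma \ref{lem:linear}. The response of the population is
\[
m[h](t)=\int c_1[h](t;\omega)\,g(d\omega).
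\]
For a constant field the response has the form $M(h)=hf(|h|^2)$, and $f$ is real because $g$ is symmetric. Thus $M=\nabla\Psi$ with $\Psi(h)=\frac12\int_0^{|h|^2}f$. We write $M'=\nabla^2\Psi$ and
\[
K_c=\frac1{f(0)}=\Big(\int\frac{D}{2(D^2+\omega^2)}\,g(d\omega)\Big)^{-1}.
\]
For $\kappa>0$ and $m=m[h]$, define
\begin{align*}
S(t)&=\int_{-\infty}^te^{-\kappa(t-s)}\big[h\cdot\dot m+\kappa(h\cdot m-\Psi(h))\big](s)\,ds,\qquad H=S-h\cdot m+\Psi(h),\\
Q(t)&=\int_{-\infty}^te^{-\kappa(t-s)}|h(s)-h(t)|^2\,ds .
\end{align*}
These definitions give the balance law
\begin{equation}\label{eq:balance}
\dot S=h\cdot\dot m-\kappa H .
\end{equation}

\begin{Theorem}\label{thm:clausius}
There are $\varepsilon_0,c,C>0$ and $\kappa\in(0,D/4]$, depending only on $K,D,\gamma_\pm$, such that the following hold under Condition \ref{cond:g}.
\begin{enumerate}[(a)]
\item The function $f$ is analytic, $f'<0$ on $[0,R^2]$, and $M'(h)\ge c$ for $|h|\le R$.
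\item For every field $h$ as above, $m=m[h]$ is Lipschitz and
\[
cQ\le H\le CQ,\qquad |m-M(h)|^2+|\dot m|^2\le CQ .
\]
\end{enumerate}
\end{Theorem}

The essential assertion is $H\ge cQ$. For a nonconstant periodic field, it says that the work $\oint h\cdot dm=\kappa\oint H\,dt$ done on the population is positive. The proof is in Section \ref{sec:pf-clausius}.

\section{Convergence of the graphon particle system}\label{sec:limit}

For $h,m\colon I\to\Cx$ with $\|h\|_\infty\le R$ and $\|m\|_\infty\le1$, let
\begin{align*}
\cJ(h)&=\int_I\big(h\cdot M(h)-\Psi(h)\big)\,du-\frac K2\langle M(h),GM(h)\rangle,& r(h)&=h-KGM(h),\\
\cE(m)&=\frac K2\langle m,Gm\rangle-\int_I\Psi(KGm)\,du .
\end{align*}
We call $\cJ$ the free energy. Its $L^2$ gradient is $M'(h)r(h)$. Stationary solutions are in one-to-one correspondence with \emph{stationary fields}, that is, solutions of $r(h)=0$. For such a field, $\|h\|_\infty\le K$ and $\cE(M(h))=\cJ(h)$. This number is called a \emph{critical value}.

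Since $G$ is compact on $L^2$, the map $\mu\mapsto\cE(m(\mu))$ is bounded and continuous on $\cP$. So
\[
\cV_t(\mu)=\kappa\int_{-\infty}^te^{-\kappa(t-s)}\,\cE(m(\mu_s))\,ds
\]
is a continuous function of the path $\mu\in C(\R:\cP)$.

\begin{Theorem}\label{thm:limit}
\begin{enumerate}[(a)]
\item There are finitely many critical values.
\item Along every entire solution,
\[
\frac d{dt}\cV_t\le-c\int_{-\infty}^te^{-\kappa(t-s)}\|h_s-h_t\|_2^2\,ds,
\]
and the limits $\cV_{\pm\infty}$ are critical values.
\item For every solution on $[0,\infty)$ there are a stationary solution $\mu_*$, with field $h_*$, and constants $a,C>0$ such that
\[
\|h_t-h_*\|_\infty+\operatorname*{ess\,sup}_{u,\omega}W_1(\mu_t^{u,\omega},\mu_*^{u,\omega})\le Ct^{-a},\qquad t\ge1 .
\]
The convergence is exponential if the kernel of $r'(h_*)$ is $\R\,\ii h_*$.
\end{enumerate}
\end{Theorem}

For identical frequencies, every odd interaction function gives a gradient system. The next result shows that Theorem \ref{thm:limit} does not extend in this way.

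\begin{Proposition}\label{prop:ratchet}
Let $g=\mathsf C_\gamma$ with $\gamma>0$, and replace $\sin x$ in \eqref{eq:limit} by $\sin x+\epsilon\sin2x$ with any $\epsilon\ne0$. Then, for some $K$ and some symmetric $G$ with values in $[-1,1]$, there is a nonconstant time-periodic solution.
\end{Proposition}

Both results are proved in Section \ref{sec:pf-limit}.

\section{Stationarity of the finite particle system}\label{sec:finite}

The system \eqref{eq:finite} is an elliptic diffusion on $\T^n$, so it has a unique stationary distribution. Let $\nu^n_\infty$ be the empirical measure under that distribution. Let $\Smin$ be the set of stationary solutions whose field is a local minimizer of $\cJ$ in $L^\infty$.

\begin{Theorem}\label{thm:finite}
The set $\Smin$ is nonempty, and for every $\epsilon>0$ there is $c>0$ such that
\[
\Pb\big(d(\nu^n_\infty,\Smin)\ge\epsilon\big)\le e^{-cn}\quad\text{for all large }n .
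\]
\end{Theorem}

Let $\lambda_1\ge\lambda_2\ge0$ be the two largest positive eigenvalues of $G$, counted with multiplicity, with missing ones set to $0$. Let $\mu_{\rm inc}$ be the incoherent state, which has uniform phases and field $0$.

\begin{Corollary}\label{cor:threshold}
If $K\lambda_1\le K_c$, then $\mu_{\rm inc}$ is the only stationary solution and $\nu^n_\infty\to\mu_{\rm inc}$ in probability. If $K\lambda_1>K_c$, then $\Pb(d(\nu^n_\infty,\mu_{\rm inc})\le c)\le e^{-cn}$ for some $c>0$ and all large $n$.
\end{Corollary}

\begin{proof}
Let $h\ne0$ be a stationary field and $m=M(h)$. Since $f$ is strictly decreasing,
\[
K_c\|m\|_2^2<\langle h,m\rangle=K\langle m,Gm\rangle\le K\lambda_1\|m\|_2^2 .
\]
With Theorem \ref{thm:finite}, this gives the first claim. The Hessian of $\cJ$ at a stationary field $h$ is
\[
\langle\varphi,M'(h)\varphi\rangle-K\langle M'(h)\varphi,GM'(h)\varphi\rangle .
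\]
If $K\lambda_1>K_c$ and $\varphi$ is a top eigenfunction of $G$, this is negative when $\|h\|_\infty$ is small. Stationary fields satisfy $\|h\|_\infty\le C\|h\|_2$, so $\Smin$ is at positive distance from $\mu_{\rm inc}$. Apply Theorem \ref{thm:finite} again.
\end{proof}

\section{Uniform-in-time convergence}\label{sec:uniform}

Write $\mathsf R_\psi$ for the rotation of all phases by $\psi$. A kernel $G\ge0$ is \emph{connected} if $\int_{A\times A^c}G>0$ whenever $0<|A|<1$.

\begin{Theorem}\label{thm:uniform}
Suppose that $\nu^n_0\to\mu_0$ in probability, and let $(\mu_t)$ be the solution started at $\mu_0$.
\begin{enumerate}[(a)]
\item If $K\lambda_1\le K_c$, then $\sup_{t\ge0}\E\,d(\nu^n_t,\mu_t)\to0$.
\item Let $G\ge0$ be connected and $K\lambda_2<K_c<K\lambda_1$. Then the stationary solutions are $\mu_{\rm inc}$ and the rotations of one synchronized state $\mu_{\rm syn}$. Moreover $\nu^n_\infty$ converges in law to $\mathsf R_\psi\mu_{\rm syn}$ with $\psi$ uniform. Unless $\mu_t\to\mu_{\rm inc}$,
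\[
\sup_{t\ge0}\E\min_\psi d(\nu^n_t,\mathsf R_\psi\mu_t)\to0 .
\]
\end{enumerate}
\end{Theorem}

Part (a) includes the critical point. For $G(u,v)=w(u)w(v)$ with $w>0$ one has $\lambda_2=0$, so the two parts cover all couplings.

\section{Euler discretization}\label{sec:euler}

Let $\delta_n\to0$ with $1/\delta_n\in\mathbb N$, and put $[s]=\lfloor s/\delta_n\rfloor\delta_n$. The Euler scheme is \eqref{eq:finite} with $X^n(s)$ replaced by $X^n([s])$ inside the sine. At grid times it is a Markov chain with a positive transition density, and so it has a unique stationary distribution.

\begin{Theorem}\label{thm:euler}
Theorem \ref{thm:finite}, Corollary \ref{cor:threshold} and Theorem \ref{thm:uniform} hold for the Euler scheme, however slowly $\delta_n\to0$.
\end{Theorem}

\section{Proofs}\label{sec:proofs}

We begin with the linear system \eqref{eq:mom}, for complex $\omega$ in $\mathbb H=\{\Im\omega>-D/2\}$. Put $\|c\|_\pm^2=\sum_{k\ge1}k^{\pm1}|c_k|^2$.

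\begin{Lemma}\label{lem:linear}
Let $0<\kappa\le D/4$, and let $h,h'$ be measurable fields on $\R$ bounded by $R$. The constants below do not depend on $\omega\in\mathbb H$.
\begin{enumerate}[(a)]
\item Equation \eqref{eq:mom} has a solution $c[h]$ on $\R$ which is holomorphic in $\omega$ and satisfies $\|c[h](t)\|_-\le C$. The difference $b=c[h]-c[h']$ satisfies
\[
\|b(t)\|_-^2+\int_{-\infty}^te^{-\kappa(t-s)}\|b(s)\|_+^2\,ds\le C\int_{-\infty}^te^{-\kappa(t-s)}|h(s)-h'(s)|^2\,ds .
\]
\item Let $\Im\omega\ge0$, and let $b$ solve \eqref{eq:mom} on $[t_0,\infty)$ with $|b_k|\le1$. Then $\|b(t)-c[h](t)\|_-\le Ce^{-\kappa(t-t_0)/2}$ for $t\ge t_0+1$. In particular, $b=c[h]$ if $b$ is such a solution on all of $\R$.
\item For constant $h$, $c[h]$ is constant in time and $c_1[h]=hf_\omega(|h|^2)$. Here $f_\omega(x)$ is bounded and holomorphic for $\omega\in\mathbb H$ and $x$ in a complex neighborhood of $[0,R^2]$. Also $f_\omega(0)=\frac1{2(D-\ii\omega)}$, and $f_{-\omega}(x)=\overline{f_\omega(x)}$ for real $\omega$ and $x$.
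\end{enumerate}
\end{Lemma}

\begin{proof}
Let $b$ solve \eqref{eq:mom} with $b_0=0$ and with a source $y_k$ added on the right, and assume that $\|b\|_+$ is locally square integrable. Multiply by $\bar b_k$, sum over $k$, and take real parts. The terms containing $h$ cancel, and $\Re(\ii\omega)-Dk\le-Dk/2$. Young's inequality gives
\begin{equation}\label{eq:energy}
\frac d{dt}\|b\|_-^2+\kappa\|b\|_-^2+\frac D4\|b\|_+^2\le\frac2D\|y\|_-^2 .
\end{equation}

(a) Equation \eqref{eq:mom} is the case $y=(h/2,0,\dots)$. Inequality \eqref{eq:energy} also holds for the system truncated by $c_{N+1}=0$. The truncated system therefore has a unique bounded solution on $\R$, which is holomorphic in $\omega$, with bounds independent of $N$. A subsequential limit gives $c[h]$. By \eqref{eq:energy}, it is the only solution with $\|c\|_-$ bounded and $\|c\|_+$ locally square integrable. The difference $c[h]-c[h']$ has the source
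\[
y_k=\tfrac12\big((h-h')c_{k-1}[h']-\overline{(h-h')}\,c_{k+1}[h']\big),\qquad\|y\|_-\le C|h-h'| .
\]
Integrating \eqref{eq:energy} proves the estimate.

(b) Duhamel's formula gives $|b_k(t)|\le e^{-Dk^2(t-t_0)}+R/(Dk)$. A second application gives $|b_k(t)|\le Ck^{-2}$ for $t\ge t_0+1$. Now apply \eqref{eq:energy} to $b-c[h]$, with $y=0$.

(c) In the time-independent equation, replace both $h$ and $\bar h$ by a complex number $\rho$ with $|\Im\rho|<D/4$. The associated form is still coercive for $\|\cdot\|_+$, with constant $D/4$. By the Lax--Milgram theorem, $c_1$ is holomorphic in $(\omega,\rho)$ and $|c_1|\le C|\rho|$. It is odd in $\rho$, by the substitution $c_k\mapsto(-1)^kc_k$. The rest follows from the symmetries $(h,c_k)\mapsto(e^{\ii\psi}h,e^{\ii k\psi}c_k)$ and $(\omega,h,c)\mapsto(-\bar\omega,\bar h,\bar c)$, and from the equation for $k=1$.
\end{proof}

\subsection{Proofs for Section \ref{sec:clausius}}\label{sec:pf-clausius}

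By Lemma \ref{lem:linear}(a) and the Poisson formula,
\[
\int c_k[h](t;\omega)\,\mathsf C_\gamma(d\omega)=c_k[h](t;\ii\gamma).
\]
For $\phi$ holomorphic on $\mathbb H$ with $|\phi(\omega)|\le A(1+|\omega|)$, put
\[
\ell(\phi)=\int\phi(\ii\gamma)\,\alpha(d\gamma)+\int\phi\,d(g-g_\alpha).
\]
By Cauchy's estimates and Condition \ref{cond:g}, the second term is at most $C\varepsilon_0A$ in modulus. We have $m[h]=\ell(c_1)$. Hence $m[h]$ is Lipschitz, and we use the version of its derivative given by
\begin{equation}\label{eq:v}
\dot m=\ell(v),\qquad v=(\ii\omega-D)c_1+\tfrac12(h-\bar hc_2).
\end{equation}
The next lemma is the central step.

\begin{Lemma}\label{lem:disk}
Let $g=\mathsf C_\gamma$ with $\gamma\in\{0\}\cup[\gamma_-,\gamma_+]$. Then $M'\ge c$ and $f'\le-c$ for fields bounded by $R$. Moreover, there is $\kappa_0>0$ such that the function $H^0$, defined like $H$ with $\kappa_0$ in place of $\kappa$, satisfies
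\begin{equation}\label{eq:H0}
H^0\ge c\big(|m-M(h)|^2+|\dot m|^2\big).
\end{equation}
The constants $c$ and $\kappa_0$ depend only on $R,D,\gamma_\pm$.
\end{Lemma}

\begin{proof}
Assume first that $\beta=\gamma/D>0$.

\emph{Step 1: a reversible diffusion in the disk.} For $|z|<1$ and $a\in\Cx$, let
\[
\varpi_0(dz)=\frac\beta\pi(1-|z|^2)^{\beta-1}dz,\qquad \varpi_a(dz)=\frac{e^{a\cdot z/D}}{Z(a)}\varpi_0(dz),\qquad \mathsf A(z)a=\tfrac12(a-\bar az^2),
\]
where $Z(a)$ is the normalizing constant. The real-linear map $\mathsf A(z)$ is symmetric. At $z=\varrho e^{\ii\theta}$, its eigenvalues are $\frac12(1-\varrho^2)$ in the radial direction and $\frac12(1+\varrho^2)$ in the angular direction. The operator
\[
L_a\phi=D\varpi_a^{-1}\operatorname{div}(\varpi_a\mathsf A\nabla\phi)=L_0\phi+(\mathsf Aa)\cdot\nabla\phi
\]
has polynomial coefficients. It is symmetric in $L^2(\varpi_a)$ on functions smooth in the closed disk, because the boundary term carries the factor $(1-\varrho^2)^\beta$. Let $P^a_t$ be the reversible Markov semigroup obtained by closing the form $D\int\nabla\phi\cdot\mathsf A\nabla\phi\,d\varpi_a$. In polar coordinates,
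\[
D^{-1}L_0z^k=\Big(\frac{k^2(1-\varrho^2)}{2\varrho^2}-\beta k-\frac{k^2(1+\varrho^2)}{2\varrho^2}\Big)z^k=-(k^2+\beta k)z^k .
\]
Consequently
\begin{equation}\label{eq:lift}
k^{-1}L_az^k=-(\gamma+Dk)z^k+\tfrac12(az^{k-1}-\bar az^{k+1}).
\end{equation}
This is \eqref{eq:mom} with $\omega=\ii\gamma$.

By Lemma \ref{lem:linear}(b), $c_k[a]=\int z^k\,d\varpi_a$ for constant fields. So $\Psi=D\log Z$, and $DM'$ is the covariance matrix of $\varpi_a$, which is bounded below. Expanding the exponential gives $Z(a)=\Gamma(\beta+1)(2D/|a|)^\beta I_\beta(|a|/D)$. The product formula for Bessel functions \cite[\S15.41]{Watson} then gives
\[
f(x)=\sum_{l\ge1}\frac{2D}{x+D^2j_{\beta,l}^2},
\]
where $j_{\beta,l}$ are the positive zeros of $J_\beta$. Hence $f'\le-c$.

\emph{Step 2: entropy decay.} With $\varrho=\cos\chi$ we have $\nabla\phi\cdot\mathsf A\nabla\phi\ge\frac12(\partial_\chi\phi)^2+(\partial_\theta\phi)^2$. Under $\varpi_0$ the variables $\theta$ and $\chi$ are independent, $\theta$ is uniform, and $\chi$ has density $p=2\beta\cos\chi\,\sin^{2\beta-1}\chi$ on $(0,\pi/2)$.

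By the criterion of Bobkov and G\"otze \cite{BG}, a density $p$ with distribution function $F$ and median $x_0$ satisfies a logarithmic Sobolev inequality if $F(x)\log(1/F(x))\int_x^{x_0}p^{-1}$ is bounded for $x<x_0$, and the analogous quantity is bounded for $x>x_0$. Here $p$ behaves at each endpoint like a power with exponent greater than $-1$, so the criterion holds uniformly for $\gamma\in[\gamma_-,\gamma_+]$. By tensorization and the Holley--Stroock perturbation lemma, $\varpi_a$ satisfies a logarithmic Sobolev inequality uniformly in $|a|\le R$. Thus \cite[Chapter 5]{BGL}, for some $\kappa_0>0$,
\begin{equation}\label{eq:decay}
\Ent(\rho P_t^a|\varpi_a)\le e^{-\kappa_0t}\Ent(\rho|\varpi_a).
\end{equation}

\emph{Step 3: time-dependent fields.} Let $h$ be piecewise constant with finitely many jumps. Let $\rho_t=\varpi_{h(-\infty)}$ before the first jump, and let it evolve by $P^a$ while $h=a$. By \eqref{eq:lift} and Lemma \ref{lem:linear}(b), $\int z^kd\rho_t=c_k[h](t)$. For every $a$,
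\[
D\Ent(\rho_t|\varpi_a)=D\Ent(\rho_t|\varpi_0)-a\cdot m(t)+\Psi(a).
\]
Let $S^0$ be $S$ with the rate $\kappa_0$. On an interval where $h=a$, the quantity $e^{\kappa_0t}(S^0-a\cdot m+\Psi(a))$ is constant by \eqref{eq:balance}, and $e^{\kappa_0t}\Ent(\rho_t|\varpi_a)$ is nonincreasing by \eqref{eq:decay}. So $e^{\kappa_0t}(S^0-D\Ent(\rho_t|\varpi_0))$ is nondecreasing on $\R$. It vanishes before the first jump. With Pinsker's inequality we obtain, for all $t$, $k$ and $|a|\le R$,
\begin{equation}\label{eq:pinsker}
S^0(t)-a\cdot m(t)+\Psi(a)\ge D\Ent(\rho_t|\varpi_a)\ge\frac D2\big|c_k[h](t)-c_k[a]\big|^2 .
\end{equation}
A general field is an almost everywhere limit of such fields, all bounded by $R$. By Lemma \ref{lem:linear}(a) and \eqref{eq:v}, the outer terms of \eqref{eq:pinsker} pass to the limit. Now take $a=h(t)$. Since
\[
\dot m(t)=-(\gamma+D)\big(c_1[h](t)-c_1[a]\big)-\tfrac12\bar a\big(c_2[h](t)-c_2[a]\big),
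\]
we get \eqref{eq:H0}.

For $\gamma=0$ the same proof applies, with $\varpi_0$ uniform on the unit circle and $L_a$ the generator of the oscillator itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clausius}]
Take $\kappa=\min(\kappa_0/2,D/4)$. Quantities computed for $g_\alpha$ carry the subscript $\alpha$.

(a) We have $f(x)=\ell(f_\cdot(x))$. By Lemma \ref{lem:linear}(c), $f$ is analytic and lies within $C\varepsilon_0$ of $f_\alpha$ in $C^1[0,R^2]$. For small $\varepsilon_0$, the claim follows from Lemma \ref{lem:disk}.

(b) We first show that $H_\alpha\ge cQ$. The quantities $m,M,\Psi$ and $H^0$ are linear in the frequency law, so \eqref{eq:H0} holds for $g_\alpha$ by Jensen's inequality. Subtracting the two versions of \eqref{eq:balance} and integrating gives
\[
H_\alpha(t)=H^0_\alpha(t)+(\kappa_0-\kappa)\int_{-\infty}^te^{-\kappa(t-s)}H^0_\alpha(s)\,ds .
\]
Since $M_\alpha'\ge c$,
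\[
c|h(s)-h(t)|\le|M_\alpha(h(s))-m_\alpha(s)|+|m_\alpha(s)-m_\alpha(t)|+|m_\alpha(t)-M_\alpha(h(t))| .
\]
Integration by parts and the Cauchy--Schwarz inequality give
\[
\int_{-\infty}^te^{-\kappa(t-s)}|m_\alpha(s)-m_\alpha(t)|^2ds\le\frac4{\kappa^2}\int_{-\infty}^te^{-\kappa(t-s)}|\dot m_\alpha(s)|^2ds .
\]
These three displays and \eqref{eq:H0} yield $Q\le CH_\alpha$.

Next fix $t$, and put $a=h(t)$, $\tilde h=h-a$ and $\tilde c=c[h]-c[a]$. Since $v$ vanishes for a constant field,
\begin{equation}\label{eq:v2}
v=(\ii\omega-D)\tilde c_1+\tfrac12\big(\tilde h-\bar h\tilde c_2-\overline{\tilde h}\,c_2[a]\big).
\end{equation}
At time $t$ we have $\tilde h=0$, so Lemma \ref{lem:linear}(a) gives $|m-M(h)|^2+|\dot m|^2\le CQ$. Using $m(t)=\int_{-\infty}^te^{-\kappa(t-s)}(\dot m+\kappa m)\,ds$, we find
\[
H(t)=\int_{-\infty}^te^{-\kappa(t-s)}\big[\tilde h\cdot(\dot m+\kappa m)-\kappa(\Psi(h)-\Psi(a))\big]ds=\Re\ell(\Theta),
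\]
where
\[
\Theta(\omega)=\int_{-\infty}^te^{-\kappa(t-s)}\,\overline{\tilde h(s)}\,\Big(v(s)+\kappa c_1[h](s)-\kappa\int_0^1c_1[a+\lambda\tilde h(s)]\,d\lambda\Big)ds .
\]
The last term involves only constant fields. The function $\Theta$ is holomorphic on $\mathbb H$. By \eqref{eq:v2}, Lemma \ref{lem:linear}(a) and the Cauchy--Schwarz inequality, $|\Theta(\omega)|\le C(1+|\omega|)Q(t)$. Therefore $H\le CQ$ and $|H-H_\alpha|\le C\varepsilon_0Q$. A small choice of $\varepsilon_0$ finishes the proof.
\end{proof}

\subsection{Proofs for Section \ref{sec:limit}}\label{sec:pf-limit}

Let $h_t(u)$ be any measurable field on $\R\times I$ bounded by $R$. Apply Section \ref{sec:clausius} for each $u$, and set
\[
\hat m=m[h],\qquad w=h-KG\hat m,\qquad\cQ=\int_IQ\,du,\qquad\cF=\int_IS\,du-\frac K2\langle\hat m,G\hat m\rangle .
\]
By \eqref{eq:balance} and the symmetry of $G$,
\begin{equation}\label{eq:dF}
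\dot\cF=\langle w,\partial_t\hat m\rangle-\kappa\int_IH\,du\le-c\cQ+C\|w\|_2^2 .
\end{equation}
With $\Delta=\hat m-M(h)$, we have $r(h)=w+KG\Delta$ and
\[
\cF=\int_IH\,du+\cJ(h)+\langle r(h),\Delta\rangle-\frac K2\langle\Delta,G\Delta\rangle .
\]
Theorem \ref{thm:clausius} therefore gives
\begin{equation}\label{eq:compare}
|\cF-\cJ(h)|+\|r(h)\|_2^2+\|\Delta\|_2^2+\|\partial_t\hat m\|_2^2\le C\big(\cQ+\|w\|_2^2\big).
\end{equation}
We will also use the following fact.
\begin{itemize}
\item[$(*)$] If $\cQ+\|w\|_\infty\to0$ along a sequence of times, then along a subsequence $h$ converges in $L^\infty$ to a stationary field $h_*$, with $\hat m\to M(h_*)$ in $L^2$ and $\cF\to\cJ(h_*)$.
\end{itemize}
Indeed, take a weak $L^2$ limit $m_*$ of $\hat m$. Since $G$ is compact, $h\to h_*=KGm_*$ in $L^2$. Hence $\hat m=M(h)+\Delta\to M(h_*)$ in $L^2$. The bound $\|G\phi\|_\infty\le\|\phi\|_2$ then gives $h\to h_*$ in $L^\infty$, and \eqref{eq:compare} gives the limit of $\cF$.

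\begin{proof}[Proof of Theorem \ref{thm:limit}]
(a) The argument for $(*)$ shows that the set of stationary fields is compact in $L^\infty$. By Lemma \ref{lem:loj}, $\cJ$ is locally constant on this set.

(b) For an entire solution, Lemma \ref{lem:linear}(b) gives $\hat m_t=m(\mu_t)$, so $w=0$. Then $\cF=\int_IH\,du+\cE(\hat m)$, and \eqref{eq:dF} reads $\dot\cF=-\kappa(\cF-\cE(\hat m))$. As $\cF$ is bounded, $\cF(t)=\cV_t$. The inequality is now \eqref{eq:dF}. It shows that $\cQ$ is integrable over $\R$, so $(*)$ applies along sequences tending to $\pm\infty$.

(c) Extend the field by $h_t=h_0$ for $t<0$. By Lemma \ref{lem:linear}(b), $\|w_t\|_\infty\le Ce^{-\kappa t/2}$ for $t\ge0$. Put $q^2=\cQ+e^{-\kappa t}$. For large $C_1$, the bounded function $F=\cF+C_1e^{-\kappa t}$ satisfies $\dot F\le-cq^2$. Thus $q^2$ is integrable. By $(*)$ there are $t_j\to\infty$ and a stationary field $h_*$ such that $\hat m_{t_j}\to M(h_*)$ in $L^2$. Also $e(t)=F(t)-\cJ(h_*)$ decreases strictly to $0$.

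For large $t$, as long as $\|\hat m_t-M(h_*)\|_2$ is small, $h_t$ lies in the neighborhood given by Lemma \ref{lem:loj}. That lemma and \eqref{eq:compare} give $e^{1-\vartheta}\le Cq$. Hence
\[
-\frac d{dt}\,e^\vartheta\ge cq\ge c\|\partial_t\hat m\|_2,\qquad\dot e\le-c\,e^{2-2\vartheta},
\]
where $e^\vartheta$ denotes the power $e(t)^\vartheta$. By the first inequality, the path $\hat m$ started at time $t_j$ has length at most $Ce(t_j)^\vartheta$ before it leaves this neighborhood. So for large $j$ it never leaves, and $\|\hat m_t-M(h_*)\|_2\le Ce(t)^\vartheta$. By the second inequality, $e(t)$ decays polynomially, and exponentially if $\vartheta=\frac12$. This bounds $\|h_t-h_*\|_\infty$. The bound on $W_1$ follows from Lemma \ref{lem:linear}(a) and (b), since $W_1$ is dominated by a multiple of the $\|\cdot\|_-$ distance between moment sequences.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ratchet}]
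For $h=(h_1,h_2)\in\Cx^2$ and $\Omega\in\R$, consider the stationary oscillator with drift $\omega-\Omega+\sum_{k=1}^2\Im(h_ke^{-\ii k\theta})$. Let $m_k$ be its $k$th moment averaged over $g$. The vector of torques $T(h,\Omega)=(\Im(h_k\bar m_k))_{k=1,2}$ is continuous, and $T(\bar h,0)=-T(h,0)$.

Take $\Omega=0$ and $h=A(1,\ii/10)$. With $a_k=(kD-\ii\omega)^{-1}$, the moment equations give, as $A\to0$ and uniformly in $\omega$,
\[
c_1=\tfrac12a_1h_1+\tfrac14a_1(\bar a_1-a_2)\bar h_1h_2+O(A^3),\qquad c_2=\tfrac12a_2h_2+\tfrac14a_1a_2h_1^2+O(A^3).
\]
The averages of $|a_1|^2$ and $a_1a_2$ are $\frac1{D(D+\gamma)}$ and $\frac1{(D+\gamma)(2D+\gamma)}$. So $A^{-3}T$ tends to a nonzero multiple of $(D+\gamma,-D)$.

For fixed $\omega$, the stationary density is within a factor independent of $A$ of the Gibbs density of the potential $-A(\cos\theta+\frac1{20}\sin2\theta)$. As $A\to\infty$ it concentrates at the unique minimum $\theta_0$, where $\sin\theta_0=\frac1{10}\cos2\theta_0\ne0$. So $A^{-1}T$ tends to a nonzero multiple of $(1,-1)$.

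We have found two linearly independent torque vectors. Together with the conjugate fields, this gives $h^1,\dots,h^4$ whose torques have $0$ in the interior of their convex hull. For small $\Omega\ne0$ there are therefore probabilities $p_j>0$ with $\sum_jp_jT(h^j,\Omega)=0$.

Identify $I$ with $\{1,\dots,4\}\times\T$ under the measure $p\otimes\frac{d\psi}{2\pi}$. Put $\mathbf h_k(j,\psi)=h^j_ke^{\ii k\psi}$ and $\mathbf m_k(j,\psi)=m^j_ke^{\ii k\psi}$. Then $\mathbf m_k\ne0$, and $\int\mathbf h_k\overline{\mathbf m_k}$ is real. So there are Hermitian operators $G^{(k)}$, acting on the functions of the form $\phi(j)e^{\ii k\psi}$ and vanishing on their orthogonal complement, with $G^{(1)}\mathbf m_1=\mathbf h_1$ and $\epsilon G^{(2)}\mathbf m_2=\mathbf h_2$. Define $KG$ as the sum of these two operators and their complex conjugates. This is a bounded real symmetric kernel. Giving the label $(j,\psi)$ the stationary law for $h^j$, rotated by $\psi+\Omega t$, defines the required solution.
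\end{proof}

\subsection{Proofs for Sections \ref{sec:finite}--\ref{sec:euler}}

We treat the diffusion and the Euler scheme together, with $[s]=s$ and $\delta_n=0$ for the diffusion. This also proves Theorem \ref{thm:euler}. The Markov property and stationarity are used only at integer times. A system started at time $0$ is given an arbitrary continuous past, so that $\nu^n\in C(\R:\cP)$. We abbreviate $\cV_t(\nu^n)$ by $\cV^n_t$.

\begin{Lemma}\label{lem:lln}
\begin{enumerate}[(a)]
\item The set $\cA$ is compact. If $\mathsf F\subset C(\R:\cP)$ is closed and disjoint from $\cA$, then there are $c,n_0,t_0$ such that $\Pb(\nu^n_{t+\cdot}\in\mathsf F)\le e^{-cn}$ for $n\ge n_0$ and $t\ge t_0$, whatever the initial configuration and the past.
\item If $\nu_0^n\to\mu_0$ in probability, then $\nu^n\to\mu$ in probability in $C([0,\infty):\cP)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Enumerate as $\varphi_l$ the functions $\phi(u,\omega)e^{\ii k\theta}$, with $\phi$ in a countable dense subset of $C_c(I\times\R)$. The martingale part of $\int\varphi_l\,d\nu^n_s$ has quadratic variation at most $C_l/n$ per unit time. For $t\ge N$, let $\Omega_{n,N}$ be the event that the first $N$ of these martingales oscillate by at most $1/N$ on $[t-N,t+N]$, and that
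\[
\frac1n\sum_{j=1}^n\int_{t-N}^{t+N}\big(|B_j(s)-B_j([s])|\wedge1\big)\,ds\le\frac1N .
\]
The exponential martingale inequality and Hoeffding's inequality give $\Pb(\Omega_{n,N}^c)\le e^{-c_Nn}$ for large $n$.

Take any sequence of realizations in $\Omega_{n,N}$ with $n,N\to\infty$, and shift each by its own $t$. Let $z^n_s=m(\nu^n_s)$, which equals $e^{\ii X^n_j(s)}$ on $I_j$. The field acting on the particles is $KG_nz^n_{[s]}$. It differs from $KGz^n_{[s]}$ by at most $C\|G_n-G\|_\square$ in $L^1$. Also $\|z^n_s-z^n_{[s]}\|_1\to0$ in $L^1_{\rm loc}(ds)$, by the definition of $\Omega_{n,N}$ and tightness of the frequencies.

The measures $\nu^n_s$ are tight, and each $\int\varphi_l\,d\nu^n_s$ is uniformly Lipschitz in $s$ up to a vanishing error. So a subsequence converges to a continuous path $\mu$. Then $z_s^n\to m(\mu_s)$ weakly, and $Gz^n_s\to Gm(\mu_s)$ in $L^2$. We may thus pass to the limit in It\^o's formula. The result is the time-integrated form of \eqref{eq:mom} tested against every $\phi$, so $\mu\in\cA$. It follows that, for some $N$ and all large $n$, the event $\Omega_{n,N}$ excludes $\nu^n_{t+\cdot}\in\mathsf F$.

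The same compactness argument, applied to entire solutions, shows that $\cA$ is compact. Applied on $[0,\infty)$ together with Proposition \ref{prop:wp}, it gives (b).
\end{proof}

Let $E$ be a number which is not a critical value. No entire solution satisfies $\cV_0\le E\le\cV_1$. Otherwise $\cV$ would equal $E$ on $[0,1]$, so by Theorem \ref{thm:limit}(b) the field would be constant in the past, and $E$ would be critical. Lemma \ref{lem:lln} therefore gives $c_E>0$ such that, for large $n$ and $t$,
\begin{equation}\label{eq:up}
\Pb(\cV^n_t\le E<\cV^n_{t+1})\le e^{-c_En}.
\end{equation}
The next lemma shows that descending from a state outside $\Smin$ is much more likely than this.

\begin{Lemma}\label{lem:down}
Let $\mu_*\notin\Smin$ be stationary, with field $h_*$. Let $E<\cJ(h_*)$ be such that $[E,\cJ(h_*))$ contains no critical value. For each $\eta>0$ there are $T\in\mathbb N$ and an open neighborhood $U$ of the constant path $\mu_*$ in $C((-\infty,0]:\cP)$ with the following property. For all large $n$, and given any past in $U$, the probability that $\cV^n_T<E$ is at least $e^{-\eta n}$.
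\end{Lemma}

\begin{proof}
There are fields $h''$ arbitrarily close to $h_*$ in $L^\infty$ with $\cJ(h'')<\cJ(h_*)$. Let $h'=h''-s\,r(h'')$, where $s>0$ is small and fixed. Since $\nabla\cJ=M'r$, $M'\ge c$, and $r$ is Lipschitz in $L^2$, we have $\cJ(h')\le\cJ(h'')-c\|r(h'')\|_2^2$. So the drop $\zeta=\cJ(h_*)-\cJ(h')>0$ satisfies $\|r(h')\|_2^2\le C\zeta$. Both $\zeta$ and $\|h'-h_*\|_\infty$ can be made arbitrarily small.

Let $\mu$ be the path that equals $\mu_*$ for $t\le0$, is driven by the prescribed field $h'$ on $[0,T_1]$, and is a solution after $T_1$. On $[0,T_1]$ we have $\cQ\le Ce^{-\kappa t}\|h'-h_*\|_2^2$. The formula for $\cF$ preceding \eqref{eq:compare} gives $\cF(T_1)\le\cJ(h')+Ce^{-\kappa T_1/2}$. This is less than $\cJ(h_*)$ for a suitable $T_1\le C\log(1/\zeta)$. Moreover,
\[
\frac1{4D}\int_0^{T_1}\|h'-KGm(\mu_t)\|_2^2\,dt\le C\zeta\log(1/\zeta)+C\|h'-h_*\|_2^2,
\]
and we choose $h'$ so that the right side is below $\eta/2$. After $T_1$ we have $w=0$, so $\cF$ is nonincreasing. By Theorem \ref{thm:limit}(c), $\mu_t$ converges to a stationary solution. Its critical value is $\lim\cF<\cJ(h_*)$, and so it is below $E$. Choose an integer $T>T_1$ with $\cV_T(\mu)<E$.

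It suffices to prove the bound along an arbitrary sequence of pasts converging to $\mu_*$, with $n\to\infty$. During $[0,T_1]$, add to the field acting on particle $j$ the average of $h'-KGz^n_{[s]}$ over $I_j$. Call the resulting law $\tilde\Pb$. The total field on $[0,T_1]$ converges to $h'$ in $L^1$. So the proof of Lemma \ref{lem:lln}(b) shows that $\nu^n\to\mu$ in $\tilde\Pb$-probability, and $\tilde\Pb(\cV_T^n<E)\to1$. By Girsanov's theorem,
\[
\Ent(\tilde\Pb|\Pb)\le\frac n{4D}\,\tilde\E\int_0^{T_1}\|h'-KGz^n_{[s]}\|_2^2\,ds\le n\big(\eta/2+o(1)\big).
\]
The entropy inequality $\tilde\Pb(A)\log(1/\Pb(A))\le\Ent(\tilde\Pb|\Pb)+\log2$ now gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Run the stationary system for all real times. For integers $t<t'$ and noncritical $E$, stationarity and \eqref{eq:up} give
\begin{equation}\label{eq:flux}
\Pb(\cV^n_t>E\ge\cV^n_{t'})=\Pb(\cV^n_t\le E<\cV^n_{t'})\le(t'-t)e^{-c_En}.
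\end{equation}
We claim that every $\mu\in\cA$ with $\mu_0\notin\Smin$ has an open neighborhood of exponentially small probability.

If $\mu$ is not constant, then $\cV(\mu)$ is not constant, by Theorem \ref{thm:limit}(b). So $\cV_t(\mu)>E>\cV_{t'}(\mu)$ for some integers $t<t'$ and some noncritical $E$. This condition is open, and \eqref{eq:flux} applies.

If $\mu$ is constant, use Lemma \ref{lem:down} with $\eta=c_E/2$, and shrink $U$ so that $\cV_0>E$ on $U$. By the Markov property and \eqref{eq:flux}, the probability that the past lies in $U$ is at most $Te^{-c_En/2}$. This proves the claim.

Finitely many of these neighborhoods cover the compact set $\{\mu\in\cA:d(\mu_0,\Smin)\ge\epsilon\}$. Removing them from the set of all paths with $d(\mu_0,\Smin)\ge\epsilon$ leaves a closed set disjoint from $\cA$. Lemma \ref{lem:lln}(a) bounds its probability. If $\Smin$ were empty, the same argument would give the whole space a vanishing probability.
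\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Extend $\nu^n$ and $\mu$ as constants to negative times.

(a) By Corollary \ref{cor:threshold} there is one critical value. By Theorem \ref{thm:limit}, $\cA$ consists of the constant path $\mu_{\rm inc}$, and $\mu_t\to\mu_{\rm inc}$. Use Lemma \ref{lem:lln}(a) for large times and Lemma \ref{lem:lln}(b) for bounded times.

(b) Let $h\ne0$ be a stationary field and $\sigma=f(|h|^2)^{1/2}$. Then $\sigma h$ is an eigenfunction of $K\sigma G\sigma$ with eigenvalue $1$. By the min-max principle, the second eigenvalue of this operator is at most $K\lambda_2f(0)<1$. So $1$ is its top eigenvalue. By the Perron--Frobenius theorem for connected kernels, $h$ is a rotation of a positive field.

The map $h\mapsto KGM(h)$ is monotone on nonnegative fields. Iterating it from the constant $K$ gives a largest nonnegative stationary field $h_+$. For a positive stationary field $h\le h_+$, the symmetry of $G$ gives
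\[
0=\langle h,M(h_+)\rangle-\langle h_+,M(h)\rangle=\int_Ihh_+\big(f(h_+^2)-f(h^2)\big)\,du ,
\]
so $h=h_+$. The set $\Smin$ is nonempty and does not contain $\mu_{\rm inc}$. It is therefore the circle of rotations of the state $\mu_{\rm syn}$ with field $h_+$. The limit of $\nu^n_\infty$ follows from Theorem \ref{thm:finite} and rotation invariance of the stationary distribution.

The critical values are $0$ and
\[
E_1=\frac12\int_I\Big(h_+^2f(h_+^2)-\int_0^{h_+^2}f\Big)du<0 .
\]
Put $E=E_1/2$, and take $U,T$ from Lemma \ref{lem:down} for $\mu_{\rm inc}$ and $\eta=c_E/2$. Every entire solution other than $\mu_{\rm inc}$ has $\cV_\infty=E_1$. By compactness there is $T'\in\mathbb N$ such that each element of $\cA$ has its past in $U$ or satisfies $\cV_{T'}<E$. By Lemma \ref{lem:lln}(a), from any configuration and after a fixed waiting time, one of these two alternatives has probability at least $1/4$. So there is $L\in\mathbb N$ such that, given any history up to an integer time $t$, with probability at least $\frac14e^{-c_En/2}$ we have $\cV^n_s\le E$ for some integer $s\in[t,t+L]$.

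Let $p_t=\Pb(\cV^n_t>E)$. With \eqref{eq:up}, we obtain for large $n$ and $t$
\[
p_{t+L}\le\big(1-\tfrac14e^{-c_En/2}\big)p_t+Le^{-c_En}.
\]
If $\mu_t\not\to\mu_{\rm inc}$, then $\mu_t$ converges to a point of $\Smin$, so $\cV_t(\mu)<E$ for all $t$ beyond some large integer $t_1$. By Lemma \ref{lem:lln}(b), with both indices running over integers,
\[
\sup_{t\ge t_1}p_t\le\max_{t_1\le s<t_1+L}p_s+4Le^{-c_En/2}\to0 .
\]

Finally fix $\epsilon>0$. An entire solution with $\cV_{-\infty}\le E$ is a constant path in $\Smin$. By compactness there is $\tau\in\mathbb N$ such that the closed set
\[
\Big\{\mu':\ \cV_{-\tau}(\mu')\le E,\ \sup_{0\le s\le1}d(\mu'_s,\Smin)\ge\epsilon\Big\}
\]
is disjoint from $\cA$. By Lemma \ref{lem:lln}(a) and the bound on $p_t$, there is $t_2$ with $\sup_{t\ge t_2}\Pb(d(\nu^n_t,\Smin)\ge\epsilon)\to0$. Increase $t_2$ so that $d(\mu_t,\Smin)<\epsilon$ for $t\ge t_2$ as well. Since $\Smin$ is a single orbit of the rotations, this settles the times $t\ge t_2$. Lemma \ref{lem:lln}(b) covers $[0,t_2]$.
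\end{proof}

\appendix

\section{A \L ojasiewicz inequality}

We adapt Simon's finite-dimensional reduction \cite{Simon}. The neighborhood is taken in $L^\infty$, while the gradient is measured in $L^2$.

\begin{Lemma}\label{lem:loj}
For each stationary field $h_*$ there are $\vartheta\in(0,\frac12]$ and $C$ such that
\[
|\cJ(h)-\cJ(h_*)|^{1-\vartheta}\le C\|r(h)\|_2
\]
for all $h$ in an $L^\infty$ neighborhood of $h_*$. If $\ker r'(h_*)=\R\,\ii h_*$, one can take $\vartheta=\frac12$.
\end{Lemma}

\begin{proof}
The maps $r$ and $\cJ$ are real analytic on $L^\infty$ near $h_*$. On $L^2$, the operator $A=r'(h_*)=1-KGM'(h_*)$ is a compact perturbation of the identity. It is self-adjoint for the equivalent inner product $\langle\cdot,M'(h_*)\,\cdot\rangle$. Its kernel $N$ is finite dimensional and lies in $L^\infty$. Let $P$ be the orthogonal projection onto $N$ for this inner product. Then $A+P$ is invertible on $L^2$. It is also invertible on $L^\infty$, because $A+P-1$ maps $L^2$ into $L^\infty$.

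So $\Phi(h)=r(h)+P(h-h_*)$ has an analytic inverse near $0$ in $L^\infty$. This inverse is also Lipschitz for the $L^2$ norm, since $\Phi'(h)$ is close to $A+P$ as an operator on $L^2$. The function $\Gamma=\cJ\circ\Phi^{-1}$, restricted to $N$, is analytic near $0$. The classical \L ojasiewicz inequality gives $|\Gamma(\xi)-\Gamma(0)|^{1-\vartheta}\le C|\nabla\Gamma(\xi)|$ for some $\vartheta\in(0,\frac12]$.

Given $h$, put $\xi=P(h-h_*)$ and $\hat h=\Phi^{-1}(\xi)$. Since $\Phi(h)-\Phi(\hat h)=r(h)$, we have $\|h-\hat h\|_2\le C\|r(h)\|_2$. Hence $\|r\|_2\le C\|r(h)\|_2$ on the segment from $h$ to $\hat h$. Therefore
\[
|\cJ(h)-\Gamma(\xi)|\le C\|r(h)\|_2^2,\qquad|\nabla\Gamma(\xi)|\le C\|r(h)\|_2,
\]
and the inequality follows. If $N=\R\,\ii h_*$, the images under $\Phi$ of the rotations of $h_*$ fill a neighborhood of $0$ in $N$. Then $\Gamma$ is constant there, and $\vartheta=\frac12$ is admissible.
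\end{proof}

\end{document}
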